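\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hG}{\widehat G}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Def}{Definition}

\title{\bf On the extinction times of branching processes with immigration and emigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a continuous-state branching process whose migration is an arbitrary real L\'evy process, so that the population jumps in both directions. We give an explicit integral test for its survival, with no moment assumption. The test is always sufficient. It is necessary outside one oscillating regime, and an example shows that this exception cannot be removed. It unifies the criterion of Duhalde, Foucart and Ma for branching with immigration and Erickson's test for L\'evy processes, and it also holds for Galton--Watson processes with migration. For every non-supercritical continuous-state mechanism, we also obtain a necessary and sufficient condition for the extinction time to have a finite mean.
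\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, migration, extinction time, transience and recurrence, Erickson's test.

\section{Introduction and main results.}

In a branching process with migration, groups of individuals enter and leave the population at rates that do not depend on its size. When nobody leaves, the continuous-state model is the CBI process of Kawazu and Watanabe \cite{KW}, whose recurrence was characterized by Duhalde, Foucart and Ma \cite{DFM}. Their proof rests on the absence of downward jumps. Here we allow arbitrary downward jumps in the migration.

The model has two ingredients. The first is a branching mechanism
\[
\Psi(q)=\gamma q+\tfrac12\sigma^2q^2+\int_0^\infty\big(e^{-qy}-1+qy\un_{\{y\le1\}}\big)\pi(\dd y),
\]
with $\gamma\in\R$, $\sigma\ge0$ and $\int(1\wedge y^2)\pi(\dd y)<\infty$. We allow $\Psi\equiv0$. Any other mechanism is called subcritical, critical or supercritical when $\Psi'(0+)$ is positive, zero or negative. The second ingredient is a real L\'evy process
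\[
L_t=bt+M_t+S^+_t-S^-_t .
\]
Here $M$ is centred with jumps in $[-1,1]$, and $S^+$, $S^-$ are compound Poisson processes whose finite L\'evy measures $\nu$ (immigration) and $\rho$ (emigration) are carried by $(1,\infty)$. Our only standing assumption is that $L$ has negative jumps, of some size. The opposite case is treated in \cite{DFM,Vid}.

The branching process with migration (CBM process) is the solution of
\begin{equation}\label{sde}
X_t=x-\gamma\int_0^tX_s\dd s+\sigma\int_0^t\sqrt{X_s}\,\dd B_s+\int_0^t\!\int_0^\infty\!\int_0^{X_{s-}}y\,\widetilde N(\dd s,\dd y,\dd u)+L_t ,
\end{equation}
stopped at the \emph{extinction time} $\tau:=\inf\{t: X_t\le0\}$. The Brownian motion $B$, the Poisson measure $N$ of intensity $\dd s\,\pi(\dd y)\dd u$ and the process $L$ are independent, and $\widetilde N$ is $N$ compensated on $\{y\le1\}$. If $X$ explodes before extinction, we set $X=\infty$ afterwards and $\tau=\infty$. We write $\P_x$ for the law of $X$ started from $x>0$. The generator is
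\begin{equation}\label{gen}
\begin{split}
\cL f(x)={}&x\cA f(x)+\cM f(x)+bf'(x)\\
&+\int\big(f(x+y)-f(x)\big)\nu(\dd y)+\int\big(f(x-y)-f(x)\big)\rho(\dd y),
\end{split}
\end{equation}
where $\cM$ is the generator of $M$, and $\cA$ that of the spectrally positive L\'evy process with Laplace exponent $\Psi$.

\begin{Def}
The process is transient if $\P_x(\tau=\infty)>0$ for some $x$, and recurrent otherwise. It is positive recurrent if $\E_x[\tau]<\infty$ for all $x$.
\end{Def}

Two extreme cases are understood. Suppose first that $L$ is a nonzero subordinator with Laplace exponent $\Phi$, and that $\Psi$ is critical or subcritical. By \cite{DFM}, the CBI process tends to infinity if and only if
\begin{equation}\label{dfm}
\int_0^1\frac{\dd z}{\Psi(z)}\exp\Big(-\int_z^1\frac{\Phi(u)}{\Psi(u)}\dd u\Big)<\infty .
\end{equation}
For linear $\Psi$ this is due to Shiga \cite{Shiga}. Vidmar \cite{Vid} extended the theory to every $L$ without negative jumps. A CBI process has a stationary law if and only if $\int_0^1\Phi/\Psi<\infty$, see Pinsky \cite{Pinsky} and Li \cite{Li}.

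Suppose next that $\Psi\equiv0$, so that $X=x+L$. Put
\[
\Phi_+(q):=\int(1-e^{-qy})\nu(\dd y),\qquad m(x):=\int(x\wedge y)\rho(\dd y),\qquad \bar\rho(x):=\rho((x,\infty)).
\]
If $\E|L_1|<\infty$, the sign of the mean decides the behaviour of $L$. If $\E|L_1|=\infty$, Erickson's test \cite{Eri} (see \cite[Chapter 4]{Doney} for continuous time) states that $L_t\to+\infty$ a.s.\ if and only if
\begin{equation}\label{eri}
\int y\,\nu(\dd y)=\infty\quad\text{and}\quad\int\frac{\rho(\dd y)}{\Phi_+(1/y)}<\infty ,
\end{equation}
and that $L_t\to-\infty$ a.s.\ if and only if $m(\infty)=\infty$ and $\int y\,\nu(\dd y)/m(y)<\infty$.

Branching combined with emigration in groups has mostly been studied in discrete time. The critical theory goes back to Nagaev and Khan \cite{NK} and Yanev and Mitov \cite{YM}, and usually assumes that emigration is bounded. See the survey \cite{Yanev}, and \cite{KZ} for its use in excited random walks. Lyapunov methods handle unbounded increments under moment conditions \cite{Kersting} or for power tails \cite{GMPW}. Supercritical processes with emigration alone were studied by Grey \cite{Grey}, who found a logarithmic moment criterion, and by Braun \cite{Braun}. We know of no earlier criterion for general reproduction and general two-sided migration.

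In general $L$ has no Laplace exponent. We replace it, at the point $q\in(0,1]$, by the exponent of $L$ deprived of its jumps below $-1/q$:
\begin{equation}\label{Phi}
\Phi(q):=bq-\log\E[e^{-qM_1}]+\Phi_+(q)-\int_{y\le1/q}(e^{qy}-1)\rho(\dd y).
\end{equation}
This function is bounded and may change sign. Note that $0\le\log\E[e^{-qM_1}]=O(q^2)$. Fix $\theta\in(0,1]$, with $\Psi(\theta)<0$ in the supercritical case, and define for $0<q<\theta$
\begin{equation}\label{U}
U(q):=\begin{cases}
\displaystyle\int_0^q\frac{\dd z}{\Psi(z)}\exp\Big(-\int_z^q\frac{\Phi(u)}{\Psi(u)}\dd u\Big)&\text{if $\Psi$ is critical or subcritical,}\\[3mm]
1/\max(\Phi(q),0)&\text{if }\Psi\equiv0,\\[1mm]
\displaystyle\int_q^\theta\frac{\dd z}{|\Psi(z)|}\exp\Big(-\int_q^z\frac{\Phi(u)}{|\Psi(u)|}\dd u\Big)&\text{if $\Psi$ is supercritical.}
\end{cases}
\end{equation}
Our test, which does not depend on $\theta$, is
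\begin{equation}\label{T}\tag{T}
U(q)<\infty\ \text{ for all small }q,\qquad\text{and}\qquad\int^\infty U(1/y)\,\rho(\dd y)<\infty .
\end{equation}
We call the process \emph{oscillating} if $\Psi$ is critical and the ratio $r(q):=q\Phi_+(q)/\Psi(q)$ satisfies
\[
\liminf_{q\to0}r(q)\le1\qquad\text{and}\qquad\limsup_{q\to0}r(q)=\infty .
\]
This does not involve the emigration. It can happen only when the reproduction has infinite variance and the immigration has infinite mean.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] If \eqref{T} holds, then $\P_x(\tau=\infty)\to1$ as $x\to\infty$.
\item[(b)] If the process is transient, then $U(q)<\infty$ for all small $q$. If moreover it is not oscillating, then \eqref{T} holds.
\end{enumerate}
In particular, a non-oscillating CBM process is transient if and only if \eqref{T} holds.
\end{thm}

For $\rho=0$ and a (sub)critical mechanism, \eqref{T} has the form \eqref{dfm}. For $\Psi\equiv0$ it is Erickson's test, in a form close to that of Kesten and Maller \cite{KM}. There are oscillating transient processes for which \eqref{T} fails (Proposition \ref{counter}). We have no exact criterion in that regime.

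The second theorem has no such exception. We use the convention $1/0=\infty$, and an integral over a single point is zero.

\begin{thm}\label{mean}
Assume that $\Psi$ is not supercritical. Then $\E_x[\tau]$ is finite for all $x>0$ or for none.
\begin{enumerate}
\item[(a)] If $\int y\,\rho(\dd y)<\infty$, the process is positive recurrent if and only if
\[
\E[L_1]<0\qquad\text{or}\qquad\int_0^1\frac{q+\Phi_+(q)}{\Psi(q)}\dd q<\infty .
\]
\item[(b)] If $\int y\,\rho(\dd y)=\infty$, it is positive recurrent if and only if $\int W(y)\nu(\dd y)<\infty$, where
\[
W(y):=\inf_{1\le s\le t<\infty}\Big\{\frac{s}{m(s)}+\int_{1/t}^{1/s}\frac{1-e^{-qy}}{\Psi(q)}\dd q+\frac{y}{m(t)}\Big\}.
\]
In that case $1+\E_x[\tau]\asymp1+W(x)$ for $x\ge1$.
\end{enumerate}
\end{thm}

Here $\asymp$ means that the ratio of the two sides stays between two positive constants. For critical branching with finite variance, both tests become properties of $L$.

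\begin{cor}\label{feller}
Let $\Psi$ be critical with $\Psi''(0+)=2\beta<\infty$. If $\E[L_1]=\beta$, assume also that $\int_1^\infty y^2\log y\,\pi(\dd y)<\infty$. Then the process is transient if and only if $L_t-\beta t\to+\infty$ a.s., and it is positive recurrent if and only if $L_t\to-\infty$ a.s.
\end{cor}

Section \ref{occ} gives two bounds on the occupation measure. In Section \ref{pf1} we construct approximately invariant functions and prove Theorem \ref{main}. Theorem \ref{mean} is proved in Section \ref{pf2}. Section \ref{cons} contains the proof of Corollary \ref{feller}, examples and the counterexample. Section \ref{gw} carries Theorem \ref{main} over to Galton--Watson processes. The letters $c,C$ denote positive constants that may change from line to line.

\section{Occupation measure of CBM processes.}\label{occ}

Equation \eqref{sde} has a pathwise unique solution up to extinction or explosion, and this solution is strong Markov. This follows by localization from Li and Pu \cite[Theorems 3.2 and 5.1]{LP}, exactly as in \cite[Theorem 2.1]{Vid}, since their conditions do not restrict the sign of the jumps of an additive noise. There is no explosion if $\Psi'(0+)>-\infty$, because the mean grows at most exponentially between the jumps of $S^\pm$.

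Let $\tau_y^+:=\inf\{t:X_t>y\}$. Let $f$ be a bounded Borel function on $\R$ whose restriction to $[-1,\infty)$ is $C^2$. For every bounded stopping time $S\le\tau\wedge\tau_y^+$, It\^o's formula gives
\begin{equation}\label{dynkin}
\E_x[f(X_S)]=f(x)+\E_x\int_0^S\cL f(X_t)\dd t .
\end{equation}
This remains true for $f$ unbounded at $+\infty$ if the jump integrals in \eqref{gen} converge absolutely and locally uniformly. Define
\[
G_x(A):=\E_x\int_0^\tau\un_A(X_t)\dd t,\qquad A\subset(0,\infty).
\]

\begin{lem}\label{green}
For every $a>0$, $\sup_xG_x((0,a))<\infty$. Almost surely on $\{\tau=\infty\}$, $X$ tends to infinity. Moreover,
\begin{equation}\label{kill}
\int G_x((0,y])\,\rho(\dd y)\le1 .
\end{equation}
\end{lem}

\begin{proof}
Choose $\varepsilon\in(0,1)$ such that the jumps of $L$ in $(-\infty,-\varepsilon]$ occur at a rate $\lambda>0$. For $n\ge3$, let $f(x)=\big((a-x)^+\wedge(a+2)\big)^n$. This function is bounded and non-increasing, and it is convex on $[-2,\infty)$. Clearly $\cL f\ge0$ on $[a,\infty)$.

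Let $x\in(0,a)$ and $u=a-x$. We treat the jumps in $(-\infty,-\varepsilon]$ as uncompensated. The second-order terms and the remaining compensated jumps contribute non-negative amounts, by convexity. Hence
\[
\cL f(x)\ge\lambda(u+\varepsilon)^n-Cnu^{n-1}\ge(u+\varepsilon)^n\Big(\lambda-\frac{Cn}{\varepsilon}\Big(\frac a{a+\varepsilon}\Big)^{n-1}\Big),
\]
where $C$ depends neither on $n$ nor on $x$. For large $n$ we get $\cL f\ge\frac12\lambda\varepsilon^n\un_{(0,a)}$ on $(0,\infty)$, and \eqref{dynkin} gives the first claim.

Up to extinction or explosion, $f(X)$ is a bounded local submartingale, so it converges. On $\{\tau=\infty\}$ the limit is $0$, since $X$ either explodes or spends an infinite time in $[a,\infty)$. Thus $\liminf X\ge a$, for every $a$.

Finally, by the compensation formula, the left side of \eqref{kill} is the probability that extinction is caused by a jump of $S^-$.
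\end{proof}

\section{Proof of Theorem \ref{main}.}\label{pf1}

\subsection{Approximately invariant functions.}

Let $v_t(q)$ solve $\partial_tv_t=-\Psi(v_t)$ with $v_0=q$. For $q<\theta$, let $T(q)$ be the time at which it reaches $\theta$. This time is finite in the supercritical case and infinite otherwise. A change of variable shows that, in all three cases of \eqref{U},
\begin{equation}\label{flow}
U(q)=\int_0^{T(q)}w_q(t)\dd t,\qquad w_q(t):=\exp\Big(-\int_0^t\Phi(v_s(q))\dd s\Big).
\end{equation}
Since $\Phi$ is bounded, $w_q$ changes by a bounded factor over time intervals of bounded length. In the supercritical case this has two consequences. First,
\begin{equation}\label{bdry}
w_q(T(q))\le C(1+U(q)).
\end{equation}
Second, decreasing $\theta$ decreases $U$ near $0$ by a bounded factor only. In the other cases $U$ does not involve $\theta$. So \eqref{T} does not depend on $\theta$.

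As in \cite{Shiga,DFM}, we integrate exponentials along the flow $v$. To accommodate the downward jumps we cap them, setting
\[
h_q(x):=\min(e^{-qx},e),\qquad f_{q,t}(x):=\int_0^tw_q(s)\,h_{v_s(q)}(x)\,\dd s,\qquad x\in\R .
\]
The point of the next lemma is that the resulting error is bounded by another mixture of exponentials.

\begin{lem}\label{key}
For $0<q\le1$ and $x>0$,
\begin{equation}\label{Lh}
\cL h_q(x)=\big(x\Psi(q)-\Phi(q)\big)e^{-qx}+R_q(x),\qquad0\le R_q(x)\le e^2\int_{y>1/q}e^{-x/y}\rho(\dd y).
\end{equation}
For $q<\theta$ and finite $t\le T(q)$,
\begin{equation}\label{Lf}
\cL f_{q,t}(x)=-e^{-qx}+w_q(t)e^{-xv_t(q)}+\int_0^tw_q(s)R_{v_s(q)}(x)\dd s .
\end{equation}
\end{lem}

\begin{proof}
We have $h_q(z)=e^{-qz}$ for $z\ge-1/q$. The identity in \eqref{Lh} therefore holds with
\[
R_q(x)=\int_{y>1/q}\big(h_q(x-y)-h_q(x)\big)\rho(\dd y)\ge0 .
\]
Let $y>1/q$. If $x\le y$, then $h_q(x-y)\le e\le e^2e^{-x/y}$. If $x>y$, then $h_q(x-y)\le e^{-(x-y)/y}\le e^2e^{-x/y}$. This proves \eqref{Lh}. For \eqref{Lf}, note that the derivative of $s\mapsto w_q(s)e^{-xv_s}$ is $w_q(s)(x\Psi(v_s)-\Phi(v_s))e^{-xv_s}$.
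\end{proof}

\subsection{Sufficiency.}\label{suff}

Assume \eqref{T}. After decreasing $\theta$, we may suppose that $U$ is finite on $(0,\theta)$ and that
\[
e^2\int_{y>1/\theta}U(1/y)\rho(\dd y)\le\tfrac12 .
\]
Put $k(x):=\int_{y>1/\theta}e^{-x/y}\rho(\dd y)$, so that $R_z\le e^2k$ for $z\le\theta$. The function $f_q:=f_{q,T(q)}$ is a mixture of the $h_z$, $0<z\le\theta$, of total mass $U(q)$. The operator $\cL$ commutes with such mixtures, because the $h_z$ are uniformly bounded, and so are their first two derivatives on $[-1,\infty)$.

If $T(q)=\infty$, then $w_q$ is integrable, so $\liminf_{t\to\infty}w_q(t)=0$. If $T(q)<\infty$, we have \eqref{bdry}. In both cases \eqref{Lf} gives
\begin{equation}\label{super}
\cL f_q(x)\le-e^{-qx}+e^2U(q)k(x)+C(1+U(q))e^{-\theta x}.
\end{equation}
Let $A:=2e^2U(\theta/2)$ and
\[
F:=f_{\theta/2}+A\int_{y>1/\theta}f_{1/y}\,\rho(\dd y).
\]
This is again a mixture of finite mass. Hence $F$ is bounded, positive and non-increasing, and $F(\infty)=0$. By \eqref{super},
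\[
\cL F(x)\le-e^{-\theta x/2}+\Big(\frac A2-A+\frac A2\Big)k(x)+Ce^{-\theta x},
\]
which is negative for $x$ larger than some $a>0$. Apply \eqref{dynkin} up to the first passage below $a$. For $x>a$ this gives $\P_x(\tau<\infty)\le F(x)/F(a)$, and (a) follows. \qed

\begin{rem}\label{two}
The truncation may be moved from $1/q$ to $2/q$. Let $\widetilde\Phi$ be given by \eqref{Phi} with the last integral taken over $y\le2/q$, and let $\widetilde U$ be the associated function \eqref{U}. For $\min(e^{-qx},e^2)$, Lemma \ref{key} holds with $\widetilde\Phi$ and with the bound $R_q(x)\le e^4\int_{y>2/q}e^{-2x/y}\rho(\dd y)$. The proof above then shows that the process is transient if $\widetilde U$ is finite near $0$ and $\int^\infty\widetilde U(2/y)\rho(\dd y)<\infty$.
\end{rem}

\subsection{Necessity.}\label{nec}

Fix $x$ with $p:=\P_x(\tau=\infty)>0$, and write $G=G_x$. By dominated convergence, we may decrease $\theta$ so that $\theta<1/(2x)$ and
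\begin{equation}\label{defect}
e^{-qx}-\E_x[h_q(X_\tau);\tau<\infty]\ge3p/4,\qquad0<q\le\theta .
\end{equation}
In view of Lemma \ref{green}, \eqref{T} will follow from
\begin{equation}\label{goal}
U(q)\le C\,G\big((0,1/(2q)]\big)\quad\text{for all small }q .
\end{equation}

Let $q<\theta$ and $S:=\tau\wedge\tau^+_{1/(2q)}$. Then $\E_x[S]\le G((0,1/(2q)])<\infty$, so \eqref{dynkin} holds at $S$ for bounded $f$. Let $z\in[q,\theta]$. On $\{\tau<\infty\}$ we have $h_z(X_S)\le h_z(X_\tau)$, and on $\{\tau=\infty\}$ we have $h_z(X_S)\le e^{-1/2}$. Therefore
\begin{equation}\label{exit}
h_z(x)-\E_x[h_z(X_S)]\ge c_0:=p\,(3/4-e^{-1/2})>0,\qquad q\le z\le\theta .
\end{equation}

\medskip\noindent\textbf{\textit{Step 1: supercritical or zero mechanism.}}
Here $v_s(q)\in[q,\theta]$ up to time $T(q)$, and $\cL f_{q,t}\ge-1$ by \eqref{Lf}. So \eqref{exit} and \eqref{dynkin} give
\[
c_0\int_0^tw_q(s)\dd s\le f_{q,t}(x)-\E_x[f_{q,t}(X_S)]\le\E_x[S].
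\]
Letting $t\uparrow T(q)$ proves \eqref{goal}.

\medskip\noindent\textbf{\textit{Step 2: a differential inequality.}}
From now on $\Psi$ is critical or subcritical. Then $\Psi(q)\ge cq^2$ on $(0,1]$. We shall use the following comparison. If $V\ge0$ is $C^1$ and $\delta>0$, then
\begin{equation}\label{comp}
\Psi V'+\Phi V\ge\delta\ \text{ on }(0,q]\quad\Longrightarrow\quad U(q)\le V(q)/\delta .
\end{equation}
Indeed, the derivative of $t\mapsto w_q(t)V(v_t(q))$ is then at most $-\delta w_q(t)$.

Let $\hG(q):=\int e^{-qz}G(\dd z)$ and $q\le\theta$. By \eqref{dynkin} and \eqref{Lh},
\begin{multline*}
\E_x\int_0^{t\wedge\tau\wedge\tau_n^+}\big(X_s\Psi(q)-\Phi(q)\big)e^{-qX_s}\dd s\\
\le\E_x[h_q(X_\tau);\tau<\infty]-e^{-qx}+e^{-qn}+\E_x[e^{-qX_t};t<\tau].
\end{multline*}
The right side is bounded, and $z\Psi(q)-\Phi(q)\ge z\Psi(q)/2$ for large $z$. Together with Lemma \ref{green}, this shows that $\int(1+z)e^{-qz}G(\dd z)<\infty$. In particular, the last term above is integrable in $t$, so it tends to $0$ along a sequence $t\to\infty$. Passing to the limit and using \eqref{defect}, we obtain
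\begin{equation}\label{ode}
\Psi\hG'+\Phi\hG\ge3p/4\quad\text{on }(0,\theta].
\end{equation}
By \eqref{comp}, $U\le C\hG<\infty$ on $(0,\theta)$. With Step 1, this proves the first assertion of (b).

\medskip\noindent\textbf{\textit{Step 3: the ratio $r$ is bounded near $0$.}}
This covers every subcritical mechanism. Since $\Phi(q)\le\Phi_+(q)+|b|q$, there is $K\ge1$ such that $q\Phi(q)/\Psi(q)\le K$ on $(0,\theta]$. Then \eqref{ode} gives $-u\hG'(u)\le K\hG(u)$ for $u\le\theta$. It follows that $u^K\hG(u)$ is non-decreasing. Also, by Markov's inequality,
\[
\int_{z>2K/u}e^{-uz}G(\dd z)\le-\frac{u}{2K}\hG'(u)\le\frac12\hG(u).
\]
Taking $u=4Kq$, we get
\[
G\big((0,1/(2q)]\big)\ge\tfrac12\hG(4Kq)\ge\tfrac12(4K)^{-K}\hG(q)\ge cU(q),
\]
which is \eqref{goal}.

\medskip\noindent\textbf{\textit{Step 4: the ratio $r$ is unbounded near $0$.}}
Now $\Psi$ is critical and $\int y\,\nu(\dd y)=\infty$, that is, $\Phi_+(q)/q\to\infty$. For small $q$, \eqref{Lh} gives $\cL h_q\ge-2\Phi_+(q)$. By \eqref{exit} with $z=q$,
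\begin{equation}\label{speed}
G\big((0,1/(2q)]\big)\ge\frac{c_0}{2\Phi_+(q)}.
\end{equation}
With \eqref{kill}, this implies Erickson's condition \eqref{eri}.

As the process is not oscillating, $\liminf_{q\to0}r(q)>1$. We claim that
\begin{equation}\label{claim}
\text{\eqref{eri} and }\liminf_{q\to0}r(q)>1\quad\Longrightarrow\quad U\le C/\Phi_+\text{ near }0 .
\end{equation}
For $y\le1/q$, the concavity of $\Phi_+$ gives
\[
\frac{e^{qy}-1}{\Phi_+(q)}\le\frac{2qy}{\Phi_+(q)}\le\frac2{\Phi_+(1/y)},
\]
and the middle term tends to $0$ with $q$. By \eqref{eri} and dominated convergence, $\Phi\sim\Phi_+$ at $0$. Take $V=1/\Phi_+$. Since $q\Phi_+'(q)\le\Phi_+(q)$,
\[
\Psi V'+\Phi V\ge-\frac1r+\frac\Phi{\Phi_+}\ge\delta>0\quad\text{near }0 .
\]
Now \eqref{comp} proves \eqref{claim}. Finally, \eqref{speed} and \eqref{claim} give \eqref{goal}. \qed

\section{Proof of Theorem \ref{mean}.}\label{pf2}

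In this section $\Psi\ge0$, so there is no explosion. We show that the conditions are necessary if $\E_x[\tau]<\infty$ for one $x$, and that they imply $\E_x[\tau]<\infty$ for every $x$.

Suppose that $\E_x[\tau]<\infty$, and let $\hG_x$ be the Laplace transform of $G_x$. Since $\cL h_q$ is bounded and $h_q(X_\tau)\ge1$, formulas \eqref{dynkin} and \eqref{Lh} give
\begin{equation}\label{basic}
1-e^{-qx}\le\Psi(q)|\hG_x'(q)|-\Phi(q)\hG_x(q)+e^2\bar\rho(1/q)\E_x[\tau],\qquad0<q\le1 .
\end{equation}
Note also that $\int_0^1|\hG_x'(q)|\dd q\le\hG_x(0)=\E_x[\tau]$.

\subsection{Emigration with finite mean.}

Let $\mu:=\E[L_1]\in(-\infty,\infty]$. As $q\to0$, we have $\bar\rho(1/q)=o(q)$ and $\Phi(q)/q\to\mu$. If $\mu=\infty$, then $\Phi\sim\Phi_+$. If $\mu<\infty$, then $\Phi_+(q)=O(q)$.

Suppose that $\E_x[\tau]<\infty$ and $\mu\ge0$. In both cases \eqref{basic} yields $\Psi(q)|\hG_x'(q)|\ge c(q+\Phi_+(q))$ for small $q$. So the integral in (a) is finite.

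Conversely, if $\mu<0$, take $f(x)=(x+1)^+$. Then
\[
\cL f(x)\le\mu+\int(y-x-1)^+\rho(\dd y)\underset{x\to\infty}{\longrightarrow}\mu .
\]
If the integral in (a) is finite, take $f(x)=\int_0^1(1-e^{-q(x+1)^+})\dd q/\Psi(q)$. This function is non-decreasing, and it is concave on $[-1,\infty)$. Hence
\[
\cL f(x)\le-x\int_0^1e^{-q(x+1)}\dd q+\int_0^1\frac{|b|q+\Phi_+(q)}{\Psi(q)}e^{-q(x+1)}\dd q\underset{x\to\infty}{\longrightarrow}-1 .
\]
In both cases $f\ge0$ and $\cL f\le-c+C\un_{(0,a)}$ for some $a$. By \eqref{dynkin} and Lemma \ref{green}, $c\,\E_x[\tau]\le f(x)+CG_x((0,a))<\infty$. \qed

\subsection{Emigration with infinite mean.}

The function $m$ is concave and increases to infinity, and $s/m(s)$ is non-decreasing.

\medskip\noindent\textbf{\textit{Necessity.}} We first prove that
\begin{equation}\label{lower}
W(y)\le C(1+\E_y[\tau]),\qquad y\ge1 .
\end{equation}
We may assume that $\E_y[\tau]<\infty$. On $(0,1]$, both $-\Phi(q)$ and $\bar\rho(1/q)$ are at most a constant times $q\,m(1/q)$. So, by \eqref{basic}, there is $C_1$ independent of $y$ such that, with $D:=C_1\E_y[\tau]$,
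\[
1-e^{-qy}\le\Psi(q)|\hG_y'(q)|+\tfrac14D\,q\,m(1/q).
\]
If $D\ge y/m(y)$, the choice $s=t=y$ gives $W(y)\le2D$. Otherwise, let $s\in[1,y]$ be the smallest number such that $s/m(s)\ge D$, and let $t>y$ solve $y/m(t)=D$. For $q\in[1/t,1/s]$,
\[
D\,q\,m(1/q)\le1\wedge qy\le2(1-e^{-qy}),
\]
and so $1-e^{-qy}\le2\Psi(q)|\hG_y'(q)|$. Thus $W(y)\le\max(D,1/m(1))+2\E_y[\tau]+D$. This proves \eqref{lower}.

Assume that $\nu\ne0$, and let $J$ be the first jump time of $S^+$. The event $\{J<\tau\}$ has positive probability. It is independent of the size of the jump, whose law is proportional to $\nu$, and on this event $X_J$ is at least that size. As $W$ is non-decreasing, the Markov property at $J$ and \eqref{lower} show that $\E_x[\tau]<\infty$ forces $\int W\dd\nu<\infty$.

\medskip\noindent\textbf{\textit{Sufficiency.}} Let $1\le s\le t$, with $s=t$ if $\Psi\equiv0$. Define $H=H_{s,t}$ by $H=0$ on $(-\infty,0)$ and
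\[
H(z)=\frac{s(2-e^{-z/s})}{m(s)}+\int_{1/t}^{1/s}\frac{1-e^{-qz}}{\Psi(q)}\dd q+\frac z{m(t)},\qquad z\ge0 .
\]
Since $\Psi\ge0$, the operator $\cA$ maps the first and last terms to non-positive functions. Hence, for $z>0$,
\begin{equation}\label{AH}
z\cA H(z)\le-\int_{1/t}^{1/s}ze^{-qz}\dd q=e^{-z/s}-e^{-z/t}\le0 .
\end{equation}
Let $\Delta(z):=\int(H(z)-H(z-y))\rho(\dd y)$. The concavity of $H$ on $[0,\infty)$ gives
\begin{equation}\label{Delta}
\Delta(z)\ge H(0)\bar\rho(z)+H'(z)m(z).
\end{equation}
We have $m(s)\le m(z)+s\bar\rho(z)$ and $m(z)/m(t)\ge1\wedge(z/t)$. Therefore
\[
\Delta(z)\ge\frac{s\bar\rho(z)+e^{-z/s}m(z)}{m(s)}+\frac{m(z)}{m(t)}\ge e^{-z/s}+1-e^{-z/t}.
\]
Combined with \eqref{AH}, this gives
\begin{equation}\label{minusone}
z\cA H(z)-\Delta(z)\le-1,\qquad z>0 .
\end{equation}

Let $\overline W:=\inf_{s,t}H_{s,t}$. On $[0,\infty)$ we have $W\le\overline W\le2W$, and $\overline W$ is concave and non-negative, hence subadditive. Assume that $\int W\dd\nu<\infty$. Choose $\ell$, and then $a\ge1$, such that
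\[
\int_{y>\ell}\overline W(y)\nu(\dd y)\le\frac14,\qquad m(a)\ge2\Big(|b|+\int_{y\le\ell}y\,\nu(\dd y)\Big).
\]
Let $X^\ell$, $\tau^\ell$ and $\cL^\ell$ correspond to the migration from which the jumps of $S^+$ larger than $\ell$ are removed. Let $x>0$ and $z=x+a$. By concavity, $\cM H(z)\le0$. The drift $b$ and the remaining jumps of $S^+$ contribute at most $\frac12m(z)H'(z)$, which is at most $\frac12\Delta(z)$ by \eqref{Delta}. Since $x\ge z/2$ when $x\ge a$, \eqref{AH} and \eqref{minusone} give
\[
\cL^\ell[H(\cdot+a)](x)\le x\cA H(z)-\tfrac12\Delta(z)\le-\tfrac12\un_{\{x\ge a\}} .
\]
Apply \eqref{dynkin} and Fatou's lemma, bound $H$ from below by $\overline W$, and take the infimum over $(s,t)$. For every $u\ge0$ we obtain
\begin{equation}\label{small}
\E_x\Big[\overline W(X^\ell_{u\wedge\tau^\ell}+a)+\frac12\int_0^{u\wedge\tau^\ell}\un_{\{X^\ell_v\ge a\}}\dd v\Big]\le\overline W(x+a).
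\end{equation}

Suppose that $\lambda:=\nu((\ell,\infty))>0$, and let $J_1<J_2<\cdots$ be the times of the removed jumps. The time $J_1$ is exponential and independent of $X^\ell$, so $\P_x(J_1<\tau)=\lambda\E_x[J_1\wedge\tau]$. By subadditivity, the jump at $J_1$ raises $\overline W(X+a)$ by at most $1/(4\lambda)$ in conditional mean. Thus \eqref{small} gives, for $n=1$,
\[
\E_x\Big[\overline W(X_{J_n\wedge\tau}+a)+\frac12\int_0^{J_n\wedge\tau}\un_{\{X_v\ge a\}}\dd v\Big]\le\overline W(x+a)+\frac14\E_x[J_n\wedge\tau].
\]
The Markov property extends this to every $n$. Since $\E_x[J_n\wedge\tau]<\infty$, we may rearrange and let $n\to\infty$, which gives
\[
\E_x[\tau]\le4\overline W(x+a)+2G_x((0,a)).
\]
If $\lambda=0$, this follows directly from \eqref{small}. By Lemma \ref{green} and subadditivity, $\E_x[\tau]\le C(1+W(x))$. With \eqref{lower}, the proof is complete. \qed

\section{Consequences and examples.}\label{cons}

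\subsection{Proof of Corollary \ref{feller}.}

Here $\Psi(q)\sim\beta q^2$. The ratio $r$ has a limit in $[0,\infty]$, so the process is not oscillating.

\medskip\noindent\textbf{\textit{Positive recurrence.}} The integral in Theorem \ref{mean}(a) diverges, which settles the case $m(\infty)<\infty$. If $m(\infty)=\infty$, by Erickson's test it suffices to show that $W(y)\asymp y/m(y)$ for $y\ge2$. The choice $s=t=y$ gives the upper bound. If $s\ge y/2$ or $t\le y$, one of the outer terms in the definition of $W$ is at least $y/(2m(y))$. Otherwise the range of integration contains $[1/y,2/y]$, and the integral is at least $cy$. This gives the lower bound.

\medskip\noindent\textbf{\textit{Transience.}} If $\int y\,\nu(\dd y)=\infty$, then $r\to\infty$. By Step 4 above, transience implies \eqref{eri}. Conversely, \eqref{eri} implies \eqref{T} by \eqref{claim}. Condition \eqref{eri} is also Erickson's condition for $L_t-\beta t$.

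If $\int y\,\nu(\dd y)<\infty$, then $\Phi(q)/q\to\mu:=\E[L_1]\in[-\infty,\infty)$. From \eqref{U}, $U=\infty$ if $\mu<\beta$. If $\mu>\beta$, then $U(q)=O(1/q)$ and $\int y\,\rho(\dd y)<\infty$, so \eqref{T} holds.

It remains to show that \eqref{T} fails when $\mu=\beta$. Put $\epsilon(y):=\int_{z>y}z\rho(\dd z)$, so that $\Phi(u)\le u(\beta+\epsilon(1/q))$ for $u\le q$. We have
\[
0\le\beta u^2-\Psi(u)\le u^2\int y^2(1\wedge uy)\pi(\dd y),
\]
so the logarithmic moment gives $\int_0^1|\beta u/\Psi(u)-1/u|\,\dd u<\infty$. Hence
\[
U(q)\ge c\int_0^q\frac{\dd z}{z^2}\Big(\frac zq\Big)^{1+\epsilon(1/q)/\beta}=\frac{c\beta}{q\,\epsilon(1/q)} .
\]
If $\epsilon$ vanishes eventually, then $U=\infty$ near $0$. Otherwise $\int_{y>a}U(1/y)\rho(\dd y)\ge c\beta$ for every large $a$, so the integral in \eqref{T} diverges. \qed

\begin{Example}
Let $\Psi(q)=dq^\alpha$ and $\Phi_+(q)=d'q^\kappa+O(q)$, with $\alpha\in(1,2]$ and $\kappa\in(0,1)$. For any $\rho$, the process is transient if and only if $\int y^\kappa\rho(\dd y)<\infty$ and
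\[
\kappa<\alpha-1,\qquad\text{or}\qquad\kappa=\alpha-1\ \text{ and }\ d'/d>\alpha-1 .
\]
The moment is necessary by \eqref{speed}, whose proof uses only $\Psi\ge0$ and $\int y\,\nu(\dd y)=\infty$. Suppose it is finite. For $\kappa<\alpha-1$, apply \eqref{claim}. For $\kappa\ge\alpha-1$, we have $\int_0^1|\Phi(q)-d'q^\kappa|q^{-\alpha}\dd q<\infty$, so $\Phi$ may be replaced by $d'q^\kappa$ in \eqref{U}.
\end{Example}

\begin{Example}
Let $\Psi$ be supercritical and $\int\log y\,\nu(\dd y)<\infty$. Then $\int_0^\theta|\Phi/\Psi|<\infty$, so the process is transient if and only if
\[
\int^\infty\rho(\dd y)\int_{1/y}^\theta\frac{\dd z}{|\Psi(z)|}<\infty .
\]
If $\Psi'(0+)$ is finite, this is Grey's condition $\int\log y\,\rho(\dd y)<\infty$. For Neveu's mechanism $\Psi(q)=q\log q$, it is $\int^\infty\log\log y\,\rho(\dd y)<\infty$.
\end{Example}

\subsection{Construction of an oscillating transient CBM process.}

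\begin{prop}\label{counter}
There is a transient CBM process with $\Psi(q)=q^{3/2}$ for which \eqref{T} fails.
\end{prop}

\begin{proof}
Take $b=0$, $M=0$, $q_n=e^{-3n^2}$ and $\nu=\sum_{n\ge1}n\sqrt{q_n}\,\delta_{1/q_n}$. Put
\[
I(q):=\int_q^1\frac{\Phi_+(u)}{\Psi(u)}\dd u,\qquad U_+(q):=\int_0^qz^{-3/2}e^{I(q)-I(z)}\dd z .
\]
The $k$-th atom of $\nu$ contributes $k\int_{z/q_k}^{q/q_k}\varphi$ to $I(z)-I(q)$, where $\varphi(u)=(1-e^{-u})u^{-3/2}$. We have
\[
\int_0^\infty\varphi=2\sqrt\pi,\qquad\int_0^u\varphi\le2\sqrt u,\qquad\int_u^\infty\varphi\le2/\sqrt u ,
\]
where $\pi$ now denotes the number. Three estimates follow.
\begin{itemize}
\item We have $I(q_n)\ge\sqrt\pi\,n(n-1)-C$ and $\int_{q_{n+1}}^{q_n}z^{-3/2}\dd z\le2e^{3(n+1)^2/2}$. Since $\sqrt\pi>3/2$, the function $U_+$ is finite.
\item For $z\in[n^2q_{n+1},q_n]$, we have $I(z)-I(q_n)\le2n+C$. Hence
\[
U_+(q_n)\ge\frac{c\,e^{-2n}}{n\sqrt{q_{n+1}}}\ge\frac{c\,e^n}{n\sqrt{q_n}} .
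\]
\item We have $I(q_n)-I(2q_n)\ge cn$. Hence $U_+(2q_n)\le q_n^{-1/2}+e^{-cn}U_+(q_n)$.
\end{itemize}
Let $\rho:=\sum_nU_+(q_n)^{-1}\delta_{1/q_n}$. Then
\[
\int\sqrt y\,\rho(\dd y)<\infty,\qquad\int U_+(2/y)\rho(\dd y)<\infty,\qquad\int U_+(1/y)\rho(\dd y)=\infty .
\]
By the first bound, $\Phi_+-\Phi$ and $\Phi_+-\widetilde\Phi$ are integrable on $(0,1)$ against $q^{-3/2}\dd q$. Thus $U\asymp\widetilde U\asymp U_+$. The process is transient by Remark \ref{two}, and \eqref{T} fails.
\end{proof}

\section{Galton--Watson processes with migration.}\label{gw}

Let $\xi$ take values in $\{0,1,\dots\}$ with $0<\P(\xi=0)<1$, and let $\eta$ take values in $\mathbb Z$ with $\P(\eta<0)>0$. Using independent copies of these variables, set
\[
X_{n+1}=\sum_{i=1}^{X_n}\xi_{n,i}+\eta_n\qquad\text{for }n<\tau:=\inf\{n:X_n\le0\}.
\]
Let $\nu$ and $\rho$ be the laws of $\eta$ and $-\eta$ restricted to $[1,\infty)$, and put
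\[
v(q):=-\log\E[e^{-q\xi}],\qquad\Psi(q):=q-v(q),\qquad\Phi(q):=-\log\E\big[\exp(-q\eta\un_{\{\eta\ge-1/q\}})\big].
\]
The function $\Psi$ is convex, and $\Phi$ is bounded. Define $\Phi_+$, $r$, $\theta$ and oscillation as before. Let $v_n$ be the iterates of $v$, let $T(q):=\inf\{n\ge0:v_n(q)\ge\theta\}$, and replace \eqref{flow} by
\[
U(q):=\sum_{n<T(q)}w_q(n),\qquad w_q(n):=\exp\Big(-\sum_{j<n}\Phi(v_j(q))\Big).
\]

\begin{thm}
With these definitions, Theorem \ref{main} holds for the chain $(X_n)$.
\end{thm}

\begin{proof}
Let $\cL=P-\mathrm{Id}$, where $P$ is the transition operator, and replace time integrals by sums in \eqref{dynkin}, $G_x$ and $f_{q,t}$. Let $Z_z$ be the total offspring of $z$ individuals. Conditioning on $Z_z$, the computation of Lemma \ref{key} gives
\[
\cL h_q(z)=e^{-\Phi(q)-zv(q)}-e^{-qz}+R_q(z),\qquad0\le R_q(z)\le e^2\int_{y>1/q}e^{-zv(1/y)}\rho(\dd y).
\]
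Formula \eqref{Lf} follows by telescoping. Since $U(q)=1+e^{-\Phi(q)}U(v(q))$ for $q<\theta$, we may replace $U(1/y)$ by $U(v(1/y))$ in \eqref{T}.

\medskip\noindent\textbf{\textit{Sufficiency.}} Put $k(z)=\int_{y>1/\theta}e^{-zv(1/y)}\rho(\dd y)$. Then \eqref{super} holds for all $q>0$, with $f_q=0$ and $U(q)=0$ when $q\ge\theta$. Choose $\theta$ such that $e^2\int_{y>1/\theta}U(v(1/y))\rho(\dd y)\le1/2$. The argument of Section \ref{suff} then applies to $F=f_{\theta/2}+A\int_{y>1/\theta}f_{v(1/y)}\rho(\dd y)$.

\medskip\noindent\textbf{\textit{Necessity.}} From $z\le a$, the chain dies in one step with probability at least $\P(\xi=0)^a\P(\eta<0)$. So $G$ is finite on bounded sets. If $2zv(1/y)\le1$, then
\[
\P(Z_z\le y)\ge\E[e^{-Z_z/y}]-e^{-1}\ge e^{-1/2}-e^{-1}.
\]
The chain dies at most once, so \eqref{kill} becomes
\[
\int G\big((0,1/(2v(1/y))]\big)\rho(\dd y)<\infty .
\]
It is therefore again enough to prove \eqref{goal}. The proofs of \eqref{defect}, \eqref{exit} and Step 1 are unchanged.

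Let $\E[\xi]\le1$, so that $v(q)<q$ and $\Psi(q)\ge cq^2$ on $(0,1]$. By telescoping, \eqref{comp} holds with $\Psi V'+\Phi V$ replaced by $V-e^{-\Phi}\,V\circ v$. Since $\cL h_q(z)\ge ze^{-qz}$ for large $z$, Step 2 shows that $\hG$ is finite and that
\[
\hG-e^{-\Phi}\,\hG\circ v\ge3p/4\quad\text{on }(0,\theta].
\]
In particular, $U\le C\hG$. We have $1-e^{-\Phi}\le\Phi_+$, so the convexity of $\hG$ gives
\[
-\Psi\hG'\le\hG\circ v-\hG\le(e^\Phi-1)\hG\le C\Phi_+\hG .
\]
If $r$ is bounded near $0$, then $-u\hG'(u)\le K\hG(u)$, and Step 3 applies.

If $r$ is unbounded, we have $\cL h_q\ge-\Phi_+(q)$, which gives \eqref{speed}. As $v(1/y)\le1/y$, this implies \eqref{eri}, and then $1-e^{-\Phi}\sim\Phi_+$ by the dominated convergence argument of Step 4. For $V=1/\Phi_+$, concavity gives $V(v(q))\le V(q)\,q/v(q)$. Hence, if the chain is not oscillating,
\[
V(q)-e^{-\Phi(q)}V(v(q))\ge\frac q{v(q)}\Big(\frac{1-e^{-\Phi(q)}}{\Phi_+(q)}-\frac1{r(q)}\Big)\ge\delta>0
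\]
for small $q$. Thus $U\le C/\Phi_+$ near $0$, and \eqref{goal} follows.
\end{proof}

\end{document}
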